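\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Xt}{\tilde{X}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}

\begin{document}
\title{A short proof of the rigidity of amalgamated products in negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a closed Riemannian manifold of dimension $n\geq 3$ and curvature $K\leq -1$ whose fundamental group splits as $A\ast_C B$. A theorem of Besson, Courtois and Gallot bounds the critical exponent of $C$ from below by $n-2$, and says that this value is reached only when the splitting comes from a totally geodesic hyperbolic hypersurface. We give a short proof. A function separating the ends of the cover associated with $C$ is transported by the natural flow. It converges in $L^1$, and the hypersurface is the set where the limit jumps. The proof also covers HNN extensions and minimal actions on trees, and it corrects the original statement when $C$ has index two in $A$ or $B$.
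\end{abstract}

\maketitle

\section{Introduction}

A hyperbolic lattice cannot split over a subgroup whose orbits grow slowly. This was discovered by Y.~Shalom \cite{sh}. The growth of a discrete group $C$ of isometries of a Cartan--Hadamard manifold is measured here by its critical exponent
$$
\delta(C)=\inf\Big\{s>0 \ : \ \sum_{\gamma\in C}e^{-s\,d(x,\gamma x)}<\infty\Big\}.
$$
We call a splitting $\Gamma=A\ast_C B$ \emph{nontrivial} when $A\neq\Gamma$ and $B\neq\Gamma$.

\begin{theorem}[\cite{sh}]
For every nontrivial splitting $A\ast_C B$ of a lattice of $PO(n,1)$, one has $\delta(C)\geq n-2$.
\end{theorem}

The bound is attained by the splitting along a separating totally geodesic hypersurface of a closed hyperbolic manifold. G.~Besson, G.~Courtois and S.~Gallot \cite{bcg1,bcg2} extended the inequality to closed manifolds of variable curvature and described the equality case. Our purpose is to give a short proof of their result, \cite[Theorem 1.2]{bcg2}, in the following form.

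Throughout, $X=\Xt/\Gamma$ is a closed connected Riemannian manifold of dimension $n\geq3$ and sectional curvature $K\leq-1$, with universal cover $\Xt$. It need not be orientable.

\begin{theorem}\label{main}
Let $\Gamma=A\ast_C B$ be a nontrivial splitting. Then $\delta(C)\geq n-2$, with equality if and only if $C$ acts cocompactly on a totally geodesic hypersurface $H\subset\Xt$ isometric to $\Hyp^{n-1}$. When equality holds, $Y=H/C$ sits in $X$ as follows.
\begin{itemize}
\item[(a)] If neither $[A:C]$ nor $[B:C]$ is $2$, then $Y\to X$ is an embedding, and $X-Y$ has two components, with fundamental groups $A$ and $B$.
\item[(b)] If, say, $[A:C]=2$, then $Y\to X$ is a double cover of the embedded one-sided hypersurface $H/A$, whose complement is connected and has fundamental group $B$.
\end{itemize}
\end{theorem}

\begin{rem}
In \cite[Theorem 1.2]{bcg2} the conclusion of (a) is stated with no condition on the indices. The condition is necessary, because case (b) does occur; an example is given in the Appendix. In that case $X$ is still cut into two pieces with groups $A$ and $B$ by a copy of $Y$, namely the boundary of a thin tubular neighbourhood of $H/A$, but this copy is not totally geodesic.
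\end{rem}

The two companion results of \cite{bcg2} are obtained at the same time. An action on a tree is \emph{minimal} if it leaves no proper subtree invariant.

\begin{theorem}\label{tree}
Let $\Gamma$ act on a simplicial tree minimally, without inversion and without fixed vertex, and let $C$ be the stabilizer of an edge. Then $\delta(C)\geq n-2$, with equality if and only if $C$ acts cocompactly on a totally geodesic hypersurface $H\subset\Xt$ isometric to $\Hyp^{n-1}$. In that case $H/C\to X$ is an embedding or a double cover of an embedded one-sided hypersurface.
\end{theorem}

\begin{theorem}\label{hnn}
If $\Gamma$ is an HNN extension $A\ast_C$, then $\delta(C)\geq n-2$. Equality holds if and only if this splitting is the one defined by a closed, embedded, two-sided, nonseparating, totally geodesic hypersurface of $X$ of constant curvature $-1$.
\end{theorem}

In \cite{bcg2} the inequality comes from a barycentre map which contracts the area of hypersurfaces of $\Xt/C$. The equality case is much longer, because $\Xt/C$ is not compact and hypersurfaces of almost least area might escape to infinity. The authors first prove that $C$ is convex cocompact, by means of $L^2$ harmonic forms, the shadow lemma and the weak tangents of Bonk and Kleiner \cite{bk}. They then appeal to the existence and regularity of minimizing currents. We know of no other proof of the equality case in variable curvature.

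In constant curvature one can use instead the splitting theorem of P.~Li and J.~Wang \cite{lw}, see \cite{ca}; it requires a lower bound on the Ricci curvature which is not available here. M.~Kapovich \cite{ka} used barycentre maps to bound the homological dimension of Kleinian groups. Closest to the present paper is the work of C.~Connell, D.~B.~McReynolds and S.~Wang \cite{cmw}, who replaced the map by a flow, the \emph{natural flow}. They deduced from its contraction properties linear isoperimetric inequalities and a vanishing theorem for homology, from which the inequality $\delta(C)\geq n-2$ can be recovered. The flow and the trace computation of Section 3 are theirs.

Here is the idea of our proof. The splitting gives a function $h$ on $\Xt/C$ which equals $0$ on some ends and $1$ on the others. Suppose $\delta(C)\leq n-2$. The backward natural flow does not increase the area of hypersurfaces. Even when $\delta(C)=n-2$, it still contracts $n$-dimensional volume \emph{exponentially}. Hence the level sets of $h$ sweep out a finite volume in infinite time, and the transported function converges to a limit $h_\infty$ with $h_\infty-h\in L^1$. Such a limit cannot be constant. This observation replaces the proof of convex cocompactness.

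The limit is locally constant wherever the flow strictly contracts areas. By the implicit function theorem, the remaining points lie locally in a $C^1$ hypersurface. So the set where $h_\infty$ jumps is a hypersurface, and no regularity theory is needed. The equality case of the trace computation, which is the analogue of \cite[Proposition 5.1]{bcg2}, shows that it is totally geodesic and hyperbolic. As in \cite{bcg2}, we finish by considering the tree dual to its translates, which we identify directly with the Bass--Serre tree.

Apart from standard comparison geometry and the Bass--Serre tree, the only ingredient taken from the literature is the existence of Patterson--Sullivan measures.

\section{Essential functions}

\begin{definition}
Let $C$ be a subgroup of $\Gamma$. A smooth function $h:\Xt/C\to[0,1]$ is \emph{essential} if $\{0<h<1\}$ is relatively compact and both $\{h=0\}$ and $\{h=1\}$ have infinite volume.
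\end{definition}

We use the same letter for an object on $\Xt/C$ and for its lift to $\Xt$.

Call a simplicial tree $T$ with an action of $\Gamma$ \emph{admissible} if $\Gamma$ is transitive on unoriented edges and every vertex has valence at least $2$. Inversions are allowed. The Bass--Serre tree \cite{se} of a nontrivial splitting $A\ast_C B$ is admissible: its vertex set is $\Gamma/A\sqcup\Gamma/B$, its edge set is $\Gamma/C$, and the valences are $[A:C]\geq2$ and $[B:C]\geq2$.

Let $T$ be admissible. For an oriented edge $e$, we write $o(e)$ for its origin, $\bar e$ for the opposite edge, $\Gamma_e$ for its stabilizer, and $T_e$ for the set of vertices closer to $o(\bar e)$ than to $o(e)$. Fix a vertex $v_0$ and a smooth compactly supported function $\chi\geq0$ on $\Xt$ such that $\sum_{\gamma\in\Gamma}\chi(\gamma^{-1}x)=1$ for all $x$. Set
$$
h_e(x)=\sum_{\gamma\,:\,\gamma v_0\in T_e}\chi(\gamma^{-1}x).
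$$
This is a smooth version of the almost invariant set attached to a splitting, cf.\ \cite{sc}. From the definition,
\begin{equation}\label{he}
h_{\gamma e}\circ\gamma=h_e,\qquad h_e+h_{\bar e}=1,\qquad h_e+h_f\leq1\ \text{ if }\ T_e\cap T_f=\emptyset .
\end{equation}

\begin{lemma}\label{ess}
The function $h_e$ is essential on $\Xt/\Gamma_e$.
\end{lemma}

\begin{proof}
Let $L$ be the support of $\chi$. Only finitely many $s\in\Gamma$ satisfy $sL\cap L\neq\emptyset$. Let $\mathcal E$ be the finite set of oriented edges lying on the corresponding segments $[v_0,sv_0]$. If $0<h_e(x)<1$, then $x\in\gamma L\cap\gamma'L$ with $\gamma v_0\in T_e$ and $\gamma'v_0\notin T_e$, and so $\gamma^{-1}e\in\mathcal E$. This leaves finitely many possibilities for the coset $\Gamma_e\gamma$. Hence $\{0<h_e<1\}$ is relatively compact in $\Xt/\Gamma_e$.

The integral of $h_e$ over $\Xt/\Gamma_e$ equals $\int_{\Xt}\chi$ times the number of cosets $\Gamma_e\gamma$ with $\gamma v_0\in T_e$. Now $T_e$ contains a ray, and every vertex is within distance $1$ of $\Gamma v_0$. So there are points $\gamma v_0\in T_e$ arbitrarily far from $e$. The distance from $\gamma v_0$ to $e$ depends only on $\Gamma_e\gamma$, so the number of cosets is infinite. Thus $\{h_e=1\}$ has infinite volume, and so has $\{h_e=0\}=\{h_{\bar e}=1\}$.
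\end{proof}

\section{Contraction of volumes in $\Xt/C$}

Let $C$ be a subgroup of $\Gamma$. We write $M=\Xt/C$ and $\delta=\delta(C)$. The metric is denoted by $g=\langle\cdot,\cdot\rangle$ and its connection by $D$.

For $\theta\in\partial\Xt$, let $b_\theta$ be the Busemann function vanishing at a fixed point $x_0$. It is of class $C^2$ and $|db_\theta|=1$. It depends continuously on $(x,\theta)$, as do its first two derivatives in $x$. Since $K\leq-1$, the comparison theorem gives
$$
Q_\theta:=Ddb_\theta+db_\theta\otimes db_\theta-g\ \geq\ 0 .
$$
See \cite{hi} for these facts.

There is a family $(\mu_x)_{x\in\Xt}$ of nonzero finite measures on $\partial\Xt$ such that
$$
\mu_{\gamma x}=\gamma_*\mu_x\quad(\gamma\in C),\qquad d\mu_x(\theta)=e^{-\delta b_\theta(x)}d\mu_{x_0}(\theta).
$$
For nonelementary $C$ these are the Patterson--Sullivan measures \cite{pa,su,ro}. Otherwise $C$ is trivial or generated by a hyperbolic isometry, $\delta=0$, and we take the Dirac mass at a fixed point of $C$. Let $\nu_x=\mu_x/\mu_x(\partial\Xt)$. The support $\Lambda$ of this probability measure does not depend on $x$.

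Following \cite{cmw}, up to a constant factor, we define
$$
V(x)=\int_{\partial\Xt}\nabla b_\theta(x)\,d\nu_x(\theta).
$$
This vector field is $C^1$ and $C$-invariant, and $|V|\leq1$. It therefore generates a complete $C^1$ flow $\phi_t$ on $M$. Put $k(u,v)=\langle D_uV,v\rangle$. Differentiating under the integral sign gives
\begin{equation}\label{k}
\begin{split}
k(u,v)={}&\langle u,v\rangle+\int Q_\theta(u,v)\,d\nu_x\\
&-(\delta+1)\int db_\theta(u)\,db_\theta(v)\,d\nu_x+\delta\langle V,u\rangle\langle V,v\rangle .
\end{split}
\end{equation}
For a unit vector $\xi$, let $\tau(\xi)=\dive V-k(\xi,\xi)$ be the trace of $k$ on $\xi^\perp$.

\begin{lemma}\label{trace}
We have $\dive V\geq n-1-\delta$, and for every unit vector $\xi$ at $x$,
\begin{equation}\label{tau}
\begin{split}
\tau(\xi)={}&(n-2-\delta)+(\delta+1)\int db_\theta(\xi)^2\,d\nu_x\\
&+\int\tr\big(Q_\theta|_{\xi^\perp}\big)\,d\nu_x+\delta\big(|V|^2-\langle V,\xi\rangle^2\big).
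\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Take traces in \eqref{k}. The form $db_\theta\otimes db_\theta$ has trace $1$ on the whole tangent space, and trace $1-db_\theta(\xi)^2$ on $\xi^\perp$.
\end{proof}

The last three terms of \eqref{tau} are nonnegative. So the continuous function
$$
q(x)=\min\{\tau(\xi)\ :\ \xi\in T_xM,\ |\xi|=1\}
$$
satisfies $q\geq n-2-\delta$. The next proposition is the main point of the paper.

\begin{prop}\label{limit}
Suppose that $\delta\leq n-2$, and let $h$ be an essential function on $M$. There is a function $h_\infty$ on $M$ such that
\begin{itemize}
\item[(i)] $h_\infty-h\in L^1(M)$;
\item[(ii)] $h_\infty$ is not almost everywhere constant;
\item[(iii)] $h_\infty$ is almost everywhere constant near each point where $q>0$.
\end{itemize}
\end{prop}

\begin{proof}
Set $h_t=h\circ\phi_t$. For $y\in M$, write $y_t=\phi_{-t}(y)$ and let $J_t(y)$ be the Jacobian of $\phi_{-t}$ at $y$. By Lemma \ref{trace},
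\begin{equation}\label{jac}
\partial_t\log J_t(y)=-\dive V(y_t)\leq-1 .
\end{equation}
Since $\partial_th_t=dh(V)\circ\phi_t$, the change of variable $x=y_t$ gives, for $t\geq0$,
$$
\int_M|\partial_th_t|=\int_M|dh(V)|\,J_t\leq e^{-t}\int_M|dh| .
$$
The last integral is finite because $dh$ has compact support. Hence $h_t-h$ converges in $L^1(M)$ as $t\to+\infty$. We call the limit $h_\infty-h$, and (i) holds. As $h$ is essential, no constant $c$ satisfies $c-h\in L^1(M)$. This gives (ii).

To prove (iii), fix $y$ with $dh(y)\neq0$ and let $w(t)=\nabla h_t(y_t)$. For $u\in T_yM$, the vector $u(t)=d\phi_{-t}(u)$ has covariant derivative $u'(t)=-D_{u(t)}V$ along $t\mapsto y_t$. Moreover $\langle w(t),u(t)\rangle=dh(u)$ does not depend on $t$. Thus $\langle w',\cdot\rangle=k(\cdot,w)$, and
$$
\partial_t\log|w|=k(\xi,\xi),\qquad\text{where }\xi=w/|w| .
$$
Together with \eqref{jac}, this shows that $a(t)=|dh_t|(y_t)\,J_t(y)$ satisfies
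$$
a'=-\tau(\xi)\,a\leq-q(y_t)\,a .
$$
Therefore $\int_0^\infty q(y_t)a(t)\,dt\leq|dh|(y)$, and this also holds if $dh(y)=0$. Recall that $q\geq0$. Integrating in $y$ and changing variable again, we get
$$
\int_0^\infty\Big(\int_Mq\,|dh_t|\Big)dt\leq\int_M|dh|<\infty .
$$
So $\int_Mq\,|dh_{t_j}|\to0$ along some sequence $t_j\to\infty$. If $\eta$ is a smooth vector field with compact support in $\{q>0\}$, then $|\eta|$ is bounded by a multiple of $q$, and
$$
\int_Mh_\infty\dive\eta=\lim_j\int_Mh_{t_j}\dive\eta=-\lim_j\int_Mdh_{t_j}(\eta)=0 .
$$
Thus $dh_\infty=0$ on $\{q>0\}$ in the sense of distributions, which is (iii).
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Proof of the inequality}\label{ineq}

Let $C\subset\Gamma$ be any subgroup such that $M=\Xt/C$ carries an essential function $h$. By Lemma \ref{ess}, this includes the group $C$ of Theorem \ref{main}. If $\delta<n-2$, then $q>0$ everywhere. As $M$ is connected, (ii) and (iii) of Proposition \ref{limit} contradict each other. Hence $\delta\geq n-2$. \qed

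\subsection{Proof of the equality case}

A group acting cocompactly on a totally geodesic copy of $\Hyp^{n-1}$ has critical exponent $n-2$, the volume growth rate of $\Hyp^{n-1}$. Conversely, let $C$ and $h$ be as in \ref{ineq} and suppose $\delta=n-2$. We lift $h_\infty$ to $\Xt$ and consider its \emph{jump set}
$$
H=\{x\in\Xt\ :\ h_\infty\text{ is not a.e.\ constant on any neighbourhood of }x\}.
$$
This set is closed and $C$-invariant. By Proposition \ref{limit}, it is nonempty and $q=0$ on it. We proceed in five steps.

\medskip
\noindent{\bf Step 1:} $H$ is a hypersurface.

\noindent{\bf Step 2:} $H$ is a totally geodesic copy of $\Hyp^{n-1}$.

\noindent{\bf Step 3:} $H/C$ is compact.

\noindent{\bf Step 4:} The translates of $H$ are dual to the tree.

\noindent{\bf Step 5:} Conclusion.

\bigskip
\noindent{\bf Step 1: $H$ is a hypersurface.}

\begin{lemma}\label{point}
Let $\xi$ be a unit vector at $x\in\Xt$ with $\tau(\xi)=0$. Then, for all $\theta\in\Lambda$ and $u\in\xi^\perp$,
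\begin{itemize}
\item[(i)] $\nabla b_\theta(x)\in\xi^\perp$;
\item[(ii)] $Q_\theta(u,\cdot)=0$;
\item[(iii)] $V(x)=0$;
\item[(iv)] $k(u,\xi)=0$ and $k(\xi,\xi)\geq1$.
\end{itemize}
\end{lemma}

\begin{proof}
Every term of \eqref{tau} vanishes. The two integrands are continuous and nonnegative, so they vanish on $\Lambda$. This gives (i). It also gives (ii), because a nonnegative form with zero trace on a subspace has that subspace in its kernel. Since $\delta=n-2>0$, the last term shows that $V(x)$ is parallel to $\xi$. But $V(x)\in\xi^\perp$ by (i), whence (iii). Now (iv) is read from \eqref{k}.
\end{proof}

\begin{lemma}\label{hyper}
$H$ is an embedded $C^1$ hypersurface. If $x\in H$ and $\xi$ is a unit vector at $x$ with $\tau(\xi)=0$, then $T_xH=\xi^\perp$.
\end{lemma}

\begin{proof}
Let $x\in H$. Since $q(x)=0$, such a vector $\xi$ exists. Extend it to a smooth vector field near $x$ and set $\rho=\langle V,\xi\rangle$. By Lemma \ref{point} (iii), $V$ vanishes on $H$. So $\rho$ vanishes on $H$, and $d\rho_x=k(\cdot,\xi)$. By (iv), this form is nonzero and its kernel is $\xi^\perp$.

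By the implicit function theorem, $x$ has an open neighbourhood $O$ in which $N=\{\rho=0\}$ is a $C^1$ hypersurface cutting $O$ into two connected halves, both having $N$ as their boundary in $O$. These halves do not meet $H$, so $h_\infty$ is a.e.\ constant on each of them. The two constants differ, because $x\in H$ and $N$ has measure zero. Hence every point of $N$ belongs to $H$, that is, $H\cap O=N$.
\end{proof}

\medskip
\noindent{\bf Step 2: $H$ is a totally geodesic copy of $\Hyp^{n-1}$.}

\medskip
By a \emph{hyperplane} of $\Xt$ we mean a complete connected totally geodesic hypersurface.

\begin{lemma}
$H$ is a hyperplane isometric to $\Hyp^{n-1}$.
\end{lemma}

\begin{proof}
For $\theta\in\Lambda$, consider the $C^1$ vector field $Z_\theta=e^{b_\theta}\nabla b_\theta$. By Lemma \ref{point} (i) it is tangent to $H$, and (ii) says that
\begin{equation}\label{Z}
D_uZ_\theta=e^{b_\theta}u\qquad\text{for all }u\in TH .
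\end{equation}
Since $V$ vanishes on $H$, formula \eqref{k} gives, for $u\in T_xH$,
$$
0=k(u,u)=|u|^2-(n-1)\int db_\theta(u)^2\,d\nu_x .
$$
So no nonzero $u\in T_xH$ is orthogonal to all the vectors $Z_\theta(x)$, $\theta\in\Lambda$. In other words, these vectors span $T_xH$.

Thus $TH$ is locally framed by $C^1$ vector fields, and $H$ is $C^2$. The right-hand side of \eqref{Z} is tangent to $H$, so the second fundamental form of $H$ vanishes. Hence $H$ is totally geodesic, and in particular smooth. Equation \eqref{Z} now shows that $Z_\theta$ is $C^2$ along $H$. Differentiating it, we obtain for vector fields $u,v$ tangent to $H$
$$
\big(D_uD_v-D_vD_u-D_{[u,v]}\big)Z_\theta=\langle u,Z_\theta\rangle v-\langle v,Z_\theta\rangle u .
$$
As the $Z_\theta$ span $TH$, the curvature of $H$ is constant, equal to $-1$.

Each component of $H$ is closed, hence is a hyperplane. A hyperplane is simply connected, so each component is isometric to $\Hyp^{n-1}$. Its boundary at infinity contains $\Lambda$, because $-Z_\theta$ is tangent to it and points towards $\theta$. Finally, $\Lambda$ has at least two points, since the $Z_\theta(x)$ span a space of dimension $n-1\geq2$. The geodesic joining two such points lies in every component, so $H$ is connected.
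\end{proof}

\medskip
\noindent{\bf Step 3: $H/C$ is compact.}

\medskip
We use some standard facts about a hyperplane $H$. Its complement has two components, its \emph{sides}. They are convex, and for $x\in H$ they are the images under $\exp_x$ of the open half-spaces bounded by $T_xH$. The normal exponential map $H\times\R\to\Xt$ is a diffeomorphism which does not decrease volumes. The distance $r$ to $H$ is convex, and outside $H$ it is smooth and satisfies
\begin{equation}\label{r}
Ddr\geq\tanh(r)\,(g-dr\otimes dr).
\end{equation}

\begin{prop}\label{rigid}
The group $C$ acts cocompactly on $H$, and on no other hyperplane. Moreover there is $R>0$ such that, outside the $R$-neighbourhood of $H$, the function $h$ equals $1$ on one side of $H$ and $0$ on the other.
\end{prop}

\begin{proof}
The $C$-invariant function $h_\infty$ is a.e.\ constant on each side of $H$, with two different values. So $C$ preserves each side, and the normal exponential map identifies $M$ with $Y\times\R$, where $Y=H/C$.

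The closure $P$ of $\{0<h<1\}$ is compact, so it lies in some $Y\times[-R,R]$. The sets $Y\times(R,\infty)$ and $Y\times(-\infty,-R)$ are connected and have infinite volume. On each of them $h$ is constant, equal to $0$ or $1$, and this constant is the value of $h_\infty$ because $h_\infty-h\in L^1(M)$. So $h$ equals $0$ on one of them and $1$ on the other. It follows that every line $\{y\}\times\R$ meets $P$. Hence $Y$ is the projection of $P$, and is compact.

Two hyperplanes on which $C$ acts cocompactly have the same boundary at infinity. They therefore contain the same geodesics, and coincide.
\end{proof}

\medskip
\noindent{\bf Step 4: The translates of $H$ are dual to the tree.}

\medskip
Let $T$ be an admissible tree whose edge groups $\Gamma_e$, which are all conjugate, have critical exponent $n-2$. Steps 1--3, applied to $\Gamma_e$ and $h_e$, give a hyperplane $H_e$. Let $U_e$ be the side on which $h_e=1$ far from $H_e$. By \eqref{he} and the uniqueness in Proposition \ref{rigid}, we have $U_{\gamma e}=\gamma U_e$, and $U_e$, $U_{\bar e}$ are the two sides of $H_e=H_{\bar e}$. The family $(H_e)$ is locally finite, because $H_e/\Gamma_e$ is compact and $\Gamma$ acts properly.

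Note that \emph{$T$ is not a line}. Otherwise all the groups $\Gamma_e$ would coincide, and so would the $H_e$. The distance to $H_e$ would then be an unbounded continuous function on the compact manifold $X$.

In the rest of this step we assume that \emph{every vertex of $T$ has valence at least $3$}.

\begin{lemma}\label{disj}
If $T_e\cap T_f=\emptyset$, then $U_e\cap U_f=\emptyset$. If moreover $f\neq\bar e$, then the closures of $U_e$ and $U_f$ are disjoint. In particular, distinct unoriented edges have disjoint hyperplanes.
\end{lemma}

\begin{proof}
Suppose $x\in U_e\cap U_f$. Let $r_e$ and $r_f$ be the distances to $H_e$ and $H_f$. As $n\geq3$, there is a geodesic ray issuing from $x$ orthogonally to both $\nabla r_e$ and $\nabla r_f$. Along it, $r_e$ and $r_f$ are convex. At the starting point they have zero first derivative and, by \eqref{r}, positive second derivative. So both increase to infinity, and the ray stays in $U_e\cap U_f$. Far along the ray we get $h_e=h_f=1$, which contradicts \eqref{he}.

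Now let $f\neq\bar e$, and suppose that the closures meet at a point $x$. Then $x\in H_e\cap H_f$. The sets $\exp_x^{-1}U_e$ and $\exp_x^{-1}U_f$ are disjoint open linear half-spaces, so they are opposite. Hence $U_e\cup U_f$ is dense in $\Xt$. As $o(e)$ has valence at least $3$, it is the origin of an edge $e'\neq e$ which is not the first edge of the path from $o(e)$ to $o(\bar f)$. Then $T_{e'}$ is disjoint from $T_e$ and from $T_f$. By the first part, the nonempty open set $U_{e'}$ misses $U_e\cup U_f$, which is absurd.

For the last assertion, orient the two edges away from each other.
\end{proof}

\begin{lemma}\label{dual}
The map $v\mapsto W_v=\bigcap_{o(e)=v}U_{\bar e}$ is a $\Gamma$-equivariant bijection from the vertices of $T$ onto the components of $\Omega=\Xt-\bigcup_eH_e$. The two components adjacent to $H_e$ are $W_{o(e)}$ and $W_{o(\bar e)}$.
\end{lemma}

\begin{proof}
Equivariance is clear, and $W_v$ misses $H_e$ when $o(e)=v$. An edge not containing $v$ has an orientation $f$ such that $T_f\subset T_e$ for some $e$ with origin $v$. Lemma \ref{disj}, applied to $\bar e$ and $f$, shows that $W_v$ misses $H_f$ too. So $W_v\subset\Omega$. Each component of $\Omega$ lies on one side of each $H_e$, so $W_v$ is a union of components. Being convex, it is either empty or a single component.

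Let $x\in H_e$, and let $O$ be a ball about $x$ which meets no other hyperplane of the family. If $f\neq e$ has the same origin as $e$, then $x\in U_{\bar f}$ by Lemma \ref{disj}, and so $O\subset U_{\bar f}$. Therefore $O\cap U_{\bar e}\subset W_{o(e)}$, and likewise $O\cap U_e\subset W_{o(\bar e)}$. This shows that no $W_v$ is empty and proves the last assertion. Every component of $\Omega$ has a boundary point on some $H_e$, so the map is onto.

Finally, let $v\neq w$. Let $e$ be the first edge of the path from $v$ to $w$, and $f$ the first edge of the path from $w$ to $v$. Then $T_{\bar e}\cap T_{\bar f}=\emptyset$, so $W_v\subset U_{\bar e}$ and $W_w\subset U_{\bar f}$ are disjoint.
\end{proof}

\begin{cor}\label{quot}
Let $\hat\Gamma_e$ be the stabilizer of the pair $\{e,\bar e\}$. Then $H_e/\hat\Gamma_e$ is embedded in $X$, and it is two-sided if and only if $\hat\Gamma_e=\Gamma_e$. Its complement has one component for each orbit $\Gamma v$ of vertices, and the fundamental group of this component is the stabilizer $\Gamma_v$.
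\end{cor}

\begin{proof}
By Lemma \ref{disj}, $\gamma H_e$ meets $H_e$ only if $\gamma\in\hat\Gamma_e$. The elements of $\Gamma_e$ preserve the sides of $H_e$, and the other elements of $\hat\Gamma_e$ exchange them. By Lemma \ref{dual}, the components of $\Omega/\Gamma$ are the sets $W_v/\Gamma_v$, and each $W_v$ is convex, hence simply connected.
\end{proof}

\medskip
\noindent{\bf Step 5: Conclusion.}

\medskip
Let $\Gamma=A\ast_CB$ with $\delta(C)=n-2$. Let $T$ be the Bass--Serre tree, and $e$ the edge from the vertex $A$ to the vertex $B$, so that $\hat\Gamma_e=\Gamma_e=C$. By Steps 1--3, $C$ acts cocompactly on the hyperplane $H=H_e$, which is isometric to $\Hyp^{n-1}$.

If neither $[A:C]$ nor $[B:C]$ is $2$, then all valences are at least $3$, and Corollary \ref{quot} gives (a).

Suppose $[A:C]=2$. Since $T$ is not a line, $[B:C]\geq3$. Erase the vertices of $\Gamma/A$, merging the two edges at each of them into one. We obtain an admissible tree with vertex set $\Gamma/B$ and all valences equal to $[B:C]$. The new edge containing $e$ has stabilizer $C$ as an oriented edge, and stabilizer $A$ as an unoriented edge. Its hyperplane is $H$, by the uniqueness in Proposition \ref{rigid}. Corollary \ref{quot}, applied to the new tree, gives (b). \qed

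\section{Proof of Theorems \ref{tree} and \ref{hnn}}

Let $T_0$ be the tree of Theorem \ref{tree}, and $e$ an edge with stabilizer $C$. Collapse all the edges outside the orbit of $e$. This gives a tree $T$ on which $\Gamma$ acts without inversion and transitively on unoriented edges, and in which $e$ still has stabilizer $C$. If $T$ had a vertex of valence $1$, every edge would contain such a vertex. Then $T$ would be a star and $\Gamma$ would fix one of its vertices. The preimage of that vertex would be a proper invariant subtree of $T_0$, contrary to minimality.

So $T$ is admissible. The inequality and the characterization of equality follow from Lemma \ref{ess}, Subsection \ref{ineq} and Steps 1--3. Suppose that equality holds. If all valences of $T$ are at least $3$, then $H/C$ is embedded by Corollary \ref{quot}. Otherwise, since $T$ is not a line, it has two orbits of vertices, one of them of valence $2$. It is then the Bass--Serre tree of a nontrivial amalgam over $C$ \cite[I.4, Theorem 6]{se}, and Theorem \ref{main} (b) applies. This proves Theorem \ref{tree}.

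The Bass--Serre tree $T$ of an HNN extension $A\ast_C$ is admissible. It has no inversion and a single orbit of vertices. Hence $\delta(C)\geq n-2$. If equality holds, $T$ is not a line, so all valences are at least $3$. By Corollary \ref{quot}, $Y=H/C$ is embedded and two-sided, and $X-Y$ is connected with fundamental group $A$. By Lemma \ref{dual}, the tree dual to the lifts of $Y$ is $T$, so $Y$ defines the given splitting. Conversely, if the splitting is defined by such a hypersurface, then $C$ acts cocompactly on a totally geodesic $\Hyp^{n-1}$ and $\delta(C)=n-2$. This proves Theorem \ref{hnn}. \qed

\section{Appendix}

We show that case (b) of Theorem \ref{main} occurs for a closed orientable hyperbolic $3$-manifold. The manifold comes from the classical colouring construction, see \cite{ve}.

Let $G$ be the group generated by the reflections in the faces of a right-angled dodecahedron in $\Hyp^3$. Let $c_1,c_2,c_3$ be the standard basis of $(\mathbb Z/2)^3$, and let $c_4=c_1+c_2+c_3$. Colour the faces with $c_1,\dots,c_4$ so that adjacent faces have different colours. This defines a homomorphism $G\to(\mathbb Z/2)^3$; let $\Gamma$ be its kernel. Any three colours are linearly independent, so the homomorphism is injective on the stabilizers of vertices, and $\Gamma$ is torsion free. Each colour has coordinate sum $1$, so $\Gamma$ preserves the orientation. Set $X=\Hyp^3/\Gamma$.

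Let $H$ be the plane of a face $F$. Its stabilizer $A$ in $\Gamma$ acts cocompactly on it. Two distinct mirrors of $G$ which meet are translates of the planes of two adjacent faces, so their reflections have different colours. Conjugate reflections have the same colour. Hence the translates of $H$ are equal or disjoint, and $H/A$ is embedded in $X$.

The five neighbours of $F$ form a cycle of odd length, so they carry all three colours other than that of $F$. Take the product of the reflections in $F$ and in three neighbours of distinct colours. It belongs to $\Gamma$, because $c_1+c_2+c_3+c_4=0$. It preserves $H$ and exchanges its sides. So $H/A$ is one-sided.

Let $C\subset A$ be the subgroup of index two which preserves the sides. The boundary of a thin tubular neighbourhood of $H/A$ is connected and $\pi_1$-injective, with fundamental group $C$. By van Kampen's theorem, $\Gamma=A\ast_CB$ with $B=\pi_1(X-H/A)$. We have $A\neq\Gamma$ because $A$ preserves $H$, and $B\neq\Gamma$ because $A\cap B=C\neq A$. Thus the splitting is nontrivial and $\delta(C)=1=n-2$, while the map $H/C\to X$ is two-to-one.

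\end{document}
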